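\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}

\numberwithin{equation}{section}

\begin{document}

\title[Common frequently hypercyclic functions]{Common frequently hypercyclic and equidistributed entire functions for translation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\la_n)$ be a sequence of non-zero complex numbers, listed by non-decreasing modulus, with boundedly many terms in each unit disk. Put $D_k=\{n:|\la_{n+k}|\le 2|\la_n|\}$. We prove that some entire function $f$ on $\C^d$ is frequently hypercyclic for the translations by $\la_na$, simultaneously for all $a\in\C^d\setminus\{0\}$, if and only if every $D_k$ has positive lower density. We also determine the possible limit distributions. Given a probability measure $\mu$ on the non-constant entire functions, there is an $f$ whose translates $f(z+\la_na)$ are distributed according to $\mu$ for every $a\ne0$ if and only if $\mu$ is translation invariant and every $D_k$ has density one. Both conditions on the sets $D_k$ hold when $(\la_n)$ grows subexponentially.
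\end{abstract}

\maketitle

\section{Introduction}

We begin with the notation. Throughout, $d\ge1$ is an integer and $\ch$ is the space of entire functions on $\C^d$ with the topology of local uniform convergence. Closed balls in $\C^d$ are written $B(x,r)$, closed disks in $\C$ are written $\Delta(\zeta,r)$, and $\|g\|_r=\max_{B(0,r)}|g|$. For $w\in\C^d$ the translation operator $T_w$ acts on $\ch$ by $T_wg(z)=g(z+w)$. If $E\subset\N=\{1,2,\ldots\}$, then $\#_NE$ is the number of elements of $E$ not exceeding $N$. The lower and upper densities of $E$ are the lower and upper limits of $\#_NE/N$.

A function $f$ is \emph{hypercyclic} for a sequence of operators $(T_n)$ if $(T_nf)$ visits every non-empty open set. It is \emph{frequently hypercyclic} if each such set is visited along a set of indices of positive lower density, and we then write $f\in FHC(\{T_n\})$. Upper density gives the notion of an \emph{upper frequently hypercyclic} function. For background see \cite{BM,GP}.

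Let $d=1$ for the moment. Birkhoff \cite{Bi} found hypercyclic functions for $(T_{na})$, $a\neq0$, and Bayart and Grivaux \cite{BaGr} found frequently hypercyclic ones. Costakis and Sambarino \cite{CS} proved that one function can be hypercyclic for all $a\ne0$ at once, and Costakis \cite{Co} asked which sequences $(\la_n)$ can take the place of $(n)$. Tsirivas \cite{Ts1} showed that $|\la_n|\to\infty$ and $|\la_{n+1}/\la_n|\to1$ suffice. More generally, it suffices that $\la_n\to\infty$ and that $\limsup|\la_{n+1}/\la_n|$ can be brought arbitrarily close to $1$ by passing to subsequences, a condition which he writes $i(\Lambda)=1$. Other sufficient conditions are in \cite{Ts2,Ba}. In the negative direction, there is no common hypercyclic function for a positive sequence with $\liminf\la_{n+1}/\la_n>1$; this is due to Bayart \cite{Ba}, after \cite{CTV}. Bayart and Gauthier \cite{BaGa} extended the theorem of Costakis and Sambarino to $\C^d$.

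These results say that each open set is visited, but not how often. The closest quantitative result is again in \cite{Ba}: for $d=1$ and $\la_n=n$ there is a common frequently hypercyclic function. The covering method of that paper also gives sufficient conditions for other groups of operators, and for certain other sequences when the parameter stays on a sphere. We take up the quantitative form of Costakis' problem.
\medskip

{\bf Question.} For which $(\la_n)$ is there one entire function that is frequently hypercyclic for $(T_{\la_na})$ for all $a\ne0$? When can all these orbits have a common limit distribution, and which distributions occur?
\medskip

We call a sequence $\Lambda=(\la_n)$ of non-zero complex numbers \emph{admissible} if $|\la_1|\le|\la_2|\le\cdots$ and, for some $\kappa$, every closed disk of radius $1$ contains $\la_n$ for at most $\kappa$ indices $n$. Every strictly increasing sequence of positive integers is admissible. Some hypothesis of this kind is needed; see Section~\ref{sec8}. For admissible sequences we answer the Question in every dimension. The answer is read off from the sets
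\[
D_k=\{n\in\N:\ |\la_{n+k}|\le2|\la_n|\},\qquad k=1,2,\ldots
\]

\begin{thm}\label{thm1}
Let $d\ge1$ and let $\Lambda$ be admissible. The following are equivalent.
\begin{enumerate}
\item[(i)] $\bigcap_{a\in\C^d\setminus\{0\}}FHC(\{T_{\la_na}\})\neq\emptyset$.
\item[(ii)] $\bigcap_{a\in\Gamma}FHC(\{T_{\la_na}\})\neq\emptyset$ for some compact connected set $\Gamma\subset\C^d\setminus\{0\}$ with more than one point.
\item[(iii)] Every $D_k$ has positive lower density.
\end{enumerate}
The same equivalences hold for upper frequent hypercyclicity, with upper density in \emph{(iii)}.
\end{thm}

A Borel probability measure $\mu$ on $\ch$ is \emph{invariant} if it is preserved by every $T_w$. That such measures can live on non-constant functions is a theorem of Weiss \cite{W}; see also \cite{BGLS,GW}.

\begin{thm}\label{thm2}
Let $d\ge1$, let $\Lambda$ be admissible and let $\mu$ be a Borel probability measure on $\ch$ which gives no mass to the constants. The following are equivalent.
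\begin{enumerate}
\item[(i)] There is $f\in\ch$ such that, for every $a\in\C^d\setminus\{0\}$ and every bounded continuous function $\Phi$ on $\ch$,
\begin{equation}\label{dist}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Phi(T_{\la_na}f)=\int\Phi\,d\mu .
\end{equation}
\item[(ii)] $\mu$ is invariant and every $D_k$ has density one.
\end{enumerate}
The implication \emph{(ii)}$\Rightarrow$\emph{(i)} also holds when $\mu$ charges the constants.
\end{thm}

\begin{cor}\label{cor1}
If $\Lambda$ is admissible and $|\la_n|^{1/n}\to1$, then the family $(T_{\la_na})$, $a\neq0$, has a common frequently hypercyclic function, and \eqref{dist} can be achieved for all $a\ne0$ with any invariant $\mu$. This applies to every admissible sequence with $i(\Lambda)=1$.
\end{cor}

We do not know of an earlier proof of Theorem \ref{thm1}(i) even for $d=1$, $\la_n=n^2$, or for $d\ge2$, $\la_n=n$. The growth of $\Lambda$ alone does not decide the matter. There is a sequence with $\la_n^{1/n}\to2$ which satisfies Theorem \ref{thm1}, and there are sequences of arbitrarily fast growth which satisfy Theorem \ref{thm2}.

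Let us compare the method with the earlier ones. In \cite{CS,Ts1}, Baire's theorem allows one to treat one target function at a time, and a suitable family of disjoint disks is built by hand. Here all targets must be served together, each for a positive proportion of the time. We cut the space into large random cells, copy into each cell an independent sample of $\mu$, and glue the pieces by Runge's theorem. For a fixed $a$ the orbit then obeys a law of large numbers. The difficulty is to have no exceptional $a$. A group of $q$ terms of modulus about $r$ fails with probability $e^{-cq}$, while the number of parameters to be tested is a power of $r$, and $q$ may be far smaller than $\log r$. The Lov\'asz local lemma removes this difficulty.

Several ingredients come from elsewhere. Our use of the local lemma resembles its first application, by Erd\H{o}s and Lov\'asz \cite{EL}, to colourings in which every translate of a finite set sees all colours. Peres and Schlag \cite{PS} used it for lacunary sequences. Gluing along partitions with slightly shrunken cells is the method of \cite{W,BGLS}. In several variables, unions of disjoint convex sets need not be polynomially convex \cite{Ka}, and we follow \cite{BaGa,GW} in using products of planar sets. The negative results rest on nested ball arguments in the tradition of \cite{Sch,Po}, and on a form of the cross-section construction of ergodic theory \cite{Ke}. Theorem \ref{thm2} may be compared with Sigmund's theorem \cite{Si} on generic points for systems with specification. Common frequent hypercyclicity for other families is studied in \cite{CEMM,ECMM,MM}.

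Section \ref{sec2} reduces the theorems to three propositions. The first is proved in Sections \ref{sec3}--\ref{sec5} and the other two in Section \ref{sec6}. The theorems are deduced in Section \ref{sec7}, and Section \ref{sec8} contains examples.

\section{Reduction to three propositions: an outline of the proof and notation}\label{sec2}

Fix an admissible sequence $\Lambda$, with constant $\kappa$. Note that $|\la_n|\to\infty$. For $U\subset\ch$ put
\[
R(f,a,U)=\{n\in\N:\ T_{\la_na}f\in U\}.
\]
The first proposition says that the indices in the sets $D_k$ can be controlled by the choice of $f$. The other two say that the remaining indices can be controlled by the choice of $a$.

\begin{prop}\label{prop1}
For every invariant $\mu$ there is $f\in\ch$ with the following property. If $a\ne0$, $U\subset\ch$ is open and $0<c<\mu(U)$, then for some $k$
\[
\#_NR(f,a,U)\ge c\,\#_ND_k-o(N)\qquad(N\to\infty).
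\]
\end{prop}

\begin{prop}\label{prop2}
For every $k$ there is a non-empty open set $U\subset\ch$ with the following property. If $f\in\ch$ and $\Gamma\subset\C^d$ is compact, connected and has more than one point, then $R(f,a,U)\setminus D_k$ is finite for some $a\in\Gamma$.
\end{prop}

\begin{prop}\label{prop3}
Let $\mu$ be invariant and give no mass to the constants. Suppose that some $D_k$ does not have density one. Then there is a closed set $F\subset\ch$ such that, for every $f\in\ch$, the upper density of $R(f,a,F)$ exceeds $\mu(F)$ for some $a\neq0$.
\end{prop}

For Proposition \ref{prop1} we make two successive selections. First we choose a partition of the plane whose walls are rarely approached by any of the sequences $(\la_n\alpha)$. Then we choose a function on each product of cells. The size of the cells is governed by a function $\ell$, which is kept arbitrary until the last step.

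\subsection{Blocks and scales}
Let $I_0=\{n:|\la_n|<2\}$ and
\[
I_s=\{n:\ 2^s\le|\la_n|<2^{s+1}\},\qquad s\ge1 .
\]
These \emph{blocks} are consecutive finite intervals of $\N$, possibly empty. A \emph{scale} is a map $\ell:\{0,1,\ldots\}\to\{0,1,\ldots\}$ such that
\[
|\ell(t+1)-\ell(t)|\le1\quad\text{and}\quad \ell(t)\le t/2\qquad\text{for all }t .
\]
For $j\ge1$ let $A_j=\{\alpha\in\C:2^{-j/8}\le|\alpha|\le2^{j/8}\}$, and let $A_j^*$ be the set of non-zero $a\in\C^d$ with all coordinates in $A_j\cup\{0\}$. The compact sets $A_j^*$ increase to $\C^d\setminus\{0\}$.

\subsection{Test functions}
Consider the functions
\[
g\mapsto\min\{1,\max\{0,2-m\|g-P\|_m\}\},
\]
where $m\in\N$ and $P$ is a polynomial with Gaussian rational coefficients. The indicator of an open set $U$ is the supremum of those among them that vanish off $U$. List all finite maxima of these functions as $\Phi_1,\Phi_2,\ldots$, inserting the zero function as often as needed to have
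\begin{equation}\label{lip}
|\Phi_i(g)-\Phi_i(g')|\le i\,\|g-g'\|_i .
\end{equation}
Then $0\le\Phi_i\le1$. By monotone convergence, if $U$ is open and $c<\mu(U)$, there is $i$ with
\begin{equation}\label{test}
\Phi_i\le\mathbf 1_U\quad\text{and}\quad\int\Phi_i\,d\mu>c .
\end{equation}

\subsection{A selection lemma}
We use two standard facts about independent random variables $\omega_v$.

\emph{McDiarmid's inequality} \cite{Mc}. If $X$ is a function of finitely many $\omega_v$, and changing $\omega_v$ alone changes $X$ by at most $c_v$, then $\Pr(X<\E X-u)\le\exp(-2u^2/\sum c_v^2)$ for $u>0$.

\emph{The local lemma} (\cite{EL}, \cite[Lemma 5.1.1]{AS}). Take finitely many events $E$, each determined by the $\omega_v$ with $v$ in a set $V(E)$. Suppose there are $x_E\in[0,1)$ with $\Pr(E)\le x_E\prod(1-x_{E'})$, where the product is over the $E'\ne E$ with $V(E')\cap V(E)\ne\emptyset$. Then with positive probability none of the events occurs.

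\begin{lem}\label{select}
For every sequence $(b_j)$ of positive integers there is a sequence $(k_j)$ of positive integers with the following property. Let $\ell$ be a scale and let $(\omega_v)$ be countably many independent random variables, each taking finitely many values. For each $s$ with $\ell(s)\ge1$ let $\cy_s$ be a finite, possibly empty, indexed family of random vectors $Y=(Y_n)_{n\in I_s}$. Here $Y_n$ takes values in $[0,1]$ and is a function of the $\omega_v$ with $v\in V(Y,n)$. Say that $s$ \emph{uses} $v$ if $v\in V(Y,n)$ for some $Y\in\cy_s$ and $n\in I_s$. Suppose that, with $j=\ell(s)$:
\begin{enumerate}
\item[(a)] $|V(Y,n)|\le b_j$ for all $Y\in\cy_s$ and $n\in I_s$;
\item[(b)] given $v$ and $Y\in\cy_s$, at most $b_j$ indices $n$ satisfy $v\in V(Y,n)$;
\item[(c)] given $v$ and $n\in I_s$, at most $b_j$ members $Y$ of $\cy_s$ satisfy $v\in V(Y,n)$;
\item[(d)] if $s$ and $s'$ use a common $v$, then $|s-s'|\le b_j$.
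\end{enumerate}
Then the values of the $\omega_v$ can be chosen so that
\begin{equation}\label{seleq}
\sum_{n\in I}Y_n\ge\sum_{n\in I}\E Y_n-\frac{|I|}{j}-k_j
\end{equation}
whenever $j=\ell(s)\geq1$, $Y\in\cy_s$ and $I$ is an initial segment of $I_s$.
\end{lem}

\begin{proof}
We may assume that $(b_j)$ is non-decreasing. Put $\gamma_j=(jb_j)^{-2}$ and $\e_j=\gamma_j/(2b_j)$. Then $(\e_j)$ is non-increasing and $\e_j\le1/2$. Choose $k_j$ so that
\[
3b_j^2\sum_{q\ge k_j}qe^{-\gamma_jq}\le2^{-j}\e_{j+b_j}.
\]
If $|I|<k_j$, then \eqref{seleq} is trivial. If $|I|=q\ge k_j$, let $E=E(s,Y,I)$ be the event that $\sum_I(Y_n-\E Y_n)<-q/j$. We call $j$ its level and $q$ its length. It is determined by $V(E)=\bigcup_{n\in I}V(Y,n)$, a set with at most $b_jq$ elements. We discard the events with $V(E)=\emptyset$, which are empty.

Let $c_v$ be the number of $n\in I$ with $v\in V(Y,n)$. By (a) and (b), $\sum c_v^2\le b_j^2q$, so $\Pr(E)\le e^{-2\gamma_jq}$. Put $x_E=e^{-\gamma_jq}$.

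For a variable $v$ that is used, let $J(v)$ be the largest value of $\ell(s)$ among the $s$ using $v$. Suppose $v$ is used by some $s$ with $\ell(s)=j$. By (d), $j\le J(v)\le j+b_j$, and at most $3b_j$ integers use $v$. By (c), at most $3b_j^2q$ events of level $j$ and length $q$ have $v\in V(E)$. Summing over $q$, and over the levels $j$ at which $v$ is used, we obtain
\[
\sum_{E:\,v\in V(E)}x_E\le\sum_j2^{-j}\e_{j+b_j}\le\e_{J(v)}\le\tfrac12 .
\]
Since $1-x\ge e^{-2x}$ on $[0,\frac12]$, an event $E$ of level $j$ and length $q$ satisfies
\[
\prod_{E':\,V(E')\cap V(E)\ne\emptyset}(1-x_{E'})\ge\exp\Big(-2\sum_{v\in V(E)}\e_{J(v)}\Big)\ge e^{-2b_jq\e_j}=e^{-\gamma_jq}.
\]
By the local lemma, any finitely many of the events can be avoided. The space of outcomes is a product of finite sets, hence compact, and the events are open. So all of them can be avoided.
\end{proof}

The essential point is that $(k_j)$ depends on $(b_j)$ alone, and not on $\ell$ or on the number of vectors in $\cy_s$.

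\section{Construction of the partition of the plane}\label{sec3}

Let $\ell$ be a scale.

\subsection{Step 1. Tiles}
Identify $\C$ with $\mathbb R^2$. Let $S_0=[-2,2)^2$ and
\[
S_t=[-2^{t+1},2^{t+1})^2\setminus[-2^t,2^t)^2,\qquad t\ge1 .
\]
For $t\ge1$ we have $2^t\le|\zeta|\le2^{t+3/2}$ on $S_t$. If $t'\le t-2$, the distance from $S_t$ to $S_{t'}$ is at least $2^{t-1}$. Divide $S_t$ into half-open dyadic squares of side $2^{\ell(t)}$. We call them \emph{tiles}, and write $t(Q)=t$ for a tile $Q\subset S_t$.

\subsection{Step 2. Sites and cores}
In each tile $Q$ take a point $v_Q\in Q\cap\Z[i]$, its \emph{site}. Let $W_Q$ be the Voronoi cell of $v_Q$, that is, the set of points for which $v_Q$ is a nearest site. The \emph{core} of $Q$ is
\[
K_Q=\{\zeta:\ \Delta(\zeta,1)\subset W_Q\}.
\]
The cores are closed, convex and pairwise disjoint. Some may be empty.

A point $\zeta\in S_t$ is within $\sqrt2\,2^{\ell(t)}\le2^{(t+1)/2}$ of the site of its own tile. So if $\zeta\in K_Q\cap S_t$, then either $|t-t(Q)|\le1$, or both $t$ and $t(Q)$ are at most $3$. Therefore
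\begin{equation}\label{loc}
2^{t(Q)-1}\le|\zeta|\le2^{t(Q)+3}\qquad\text{for }\zeta\in K_Q,\ t(Q)\ge4,
\end{equation}
and the finitely many other cores lie in $\Delta(0,64)$.

\subsection{Step 3. The choice of the sites}

\begin{lem}\label{sites}
There are an absolute constant $j_0\ge20$ and a sequence $(k'_j)$, depending only on $\kappa$, such that for every scale $\ell$ the sites can be chosen as follows. Let $j=\ell(s)\ge j_0$, let $\alpha\in A_j$ and let $I$ be an initial segment of $I_s$. Then for all $n\in I$, with at most $2|I|/j+k_j'$ exceptions, there is a tile $Q$ such that
\begin{equation}\label{good}
\Delta(\la_n\alpha,j+1)\subset K_Q,\qquad|\la_n\alpha-v_Q|\le4^j,\qquad|t(Q)-s|\le j/4 .
\end{equation}
\end{lem}

\begin{proof}
Choose the sites independently, with $v_Q$ uniform on $Q\cap\Z[i]$. Let $j=\ell(s)\geq j_0$, so that $s\ge2j$. The estimates below hold once the absolute constant $j_0$ is large enough.

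Let $n\in I_s$, $\alpha\in A_j$ and $\zeta=\la_n\alpha\in S_t$. Then $|t-s|\le j/8+3/2$, so $h=\ell(t)$ lies in $[3j/4,5j/4]$. Let $V(\zeta)$ be the set of tiles meeting $\Delta(\zeta,2^{h+1})$. Since $2^{h+1}<2^{t-1}$, every $Q\in V(\zeta)$ has $|t(Q)-t|\le1$, and its side lies between $2^{h-1}$ and $2^{h+1}$. It follows that
\begin{equation}\label{near}
Q\subset\Delta(\zeta,5\cdot2^h)\subset\Delta(\zeta,4^j-1),\qquad|t(Q)-s|\le j/4 .
\end{equation}
Comparing areas gives $|V(\zeta)|\le315$.

Call $\zeta$ \emph{deep} if its distance to one site $v_Q$ is smaller, by more than $2j+6$, than its distance to every other site. In that case $\Delta(\zeta,j+3)\subset W_Q$, and so $\Delta(\zeta,j+2)\subset K_Q$. The nearest site is within $\sqrt2\,2^h$ of $\zeta$, and $\sqrt2\,2^h+2j+6<2^{h+1}$. Hence $Q\in V(\zeta)$, and deepness depends only on the sites of the tiles in $V(\zeta)$.

If $\zeta$ is not deep, there are $Q\ne Q'$ in $V(\zeta)$ whose sites have distances to $\zeta$ differing by at most $2j+6$. Given $v_{Q'}$, this confines $v_Q$ to the part of $\Delta(\zeta,5\cdot2^h)$ lying in an annulus of width at most $4j+12$ centred at $\zeta$. That set contains $O(j2^h)$ Gaussian integers, while $Q$ contains at least $4^{h-1}$. Thus
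\[
\Pr(\zeta\text{ is not deep})=O(j2^{-h})\le1/j .
\]

Let $\mathcal N_s$ be a maximal subset of $A_j$ whose points are at mutual distance at least $2^{-s-1}$. For $\alpha\in\mathcal N_s$ let $Y_n^\alpha$ be the indicator of the event that $\la_n\alpha$ is deep. Put $\cy_s=(Y^\alpha)_{\alpha\in\mathcal N_s}$ and $V(Y^\alpha,n)=V(\la_n\alpha)$. For $\ell(s)<j_0$ let $\cy_s$ be empty.

The hypotheses of Lemma \ref{select} hold with $b_j$ depending only on $j$ and $\kappa$. We have already checked (a), and the others follow from \eqref{near}. Given $Q$ and $\alpha$, the condition $Q\in V(\la_n\alpha)$ confines $\la_n$ to a disk of radius $4^j2^{j/8}$, which gives (b). Given $Q$ and $n$, it confines $\alpha$ to a disk of radius $4^j2^{-s}$, which gives (c). If $s$ and $s'$ both use $Q$, then
\begin{equation}\label{dd}
|s-s'|\le\frac{\ell(s)+\ell(s')}4\le\frac j2+\frac{|s-s'|}4,
\end{equation}
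so $|s-s'|\le j$, which gives (d).

Lemma \ref{select} provides $(k_j')$ and a choice of sites such that, for each $\alpha'\in\mathcal N_s$, the point $\la_n\alpha'$ is deep for all but $2|I|/j+k_j'$ indices $n\in I$. Any $\alpha\in A_j$ is within $2^{-s-1}$ of some $\alpha'\in\mathcal N_s$, and then $|\la_n\alpha-\la_n\alpha'|\le1$ for $n\in I_s$. So \eqref{good} holds whenever $\la_n\alpha'$ is deep.
\end{proof}

\section{Construction and properties of the boxes}\label{sec4}

Let $\ell$ be a scale and fix sites as in Lemma \ref{sites}.

\subsection{Construction of the boxes}
Consider $d$-tuples $\si=(\si_1,\ldots,\si_d)$ whose entries are tiles or the symbol $0$, with at least one tile. Let $t(\si)$ be the largest value of $t(\si_r)$ over the tile entries. We call $\si$ a \emph{label} if $t(\si)\ge20$ and every tile entry has a non-empty core and satisfies $t(\si_r)\ge t(\si)/2$. The \emph{box} with label $\si$ is
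\[
X_\si=\prod_{r=1}^dX_{\si,r},\qquad
X_{\si,r}=\begin{cases}K_{\si_r}&\text{if $\si_r$ is a tile},\\ \Delta(0,t(\si))&\text{if }\si_r=0 .\end{cases}
\]
Its \emph{centre} is $v_\si=(v_{\si_1},\ldots,v_{\si_d})$, where $v_0=0$. The disk factors serve the parameters $a$ that have a vanishing coordinate. When $d=1$ the boxes are simply cores.

\subsection{Properties of the boxes}
Let $j=\ell(s)\ge j_0$ and $a\in A_j^*$. We say that $n\in I_s$ is \emph{good for $a$} if, for each non-zero coordinate $a_r$, some tile $Q_r$ satisfies \eqref{good} with $\alpha=a_r$. This tile is unique, because the cores are disjoint. Let $\si(n,a)$ have the entry $Q_r$ where $a_r\ne0$, and the entry $0$ elsewhere.

\begin{lem}\label{boxes}
In an initial segment $I$ of $I_s$, at most $2d|I|/j+dk_j'$ indices are not good for $a$. If $n$ is good for $a$, then $\si=\si(n,a)$ is a label, and
\[
B(\la_na,j+1)\subset X_\si,\qquad|\la_na-v_\si|\le\sqrt d\,4^j,\qquad|t(\si)-s|\le j/4 .
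\]
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{sites}. Since $j\le s/2$, all the numbers $t(Q_r)$ lie in $[7s/8,9s/8]$. Hence $t(Q_r)\ge t(\si)/2$ and $t(\si)\ge7j/4\ge\max\{20,j+1\}$. The rest follows from \eqref{good}.
\end{proof}

\begin{lem}\label{runge}
For each label $\si$ let $h_\si\in\ch$ and $\e_\si>0$ be given. Then there is $f\in\ch$ with $|f-h_\si|\le\e_\si$ on $X_\si$ for all $\si$.
\end{lem}

\begin{proof}
For $p\ge14$ take the union of $\Delta(0,2^p)$ with the cores that meet it, and add the bounded components of the complement. Call the result $L_p$. By \eqref{loc}, $L_p$ is a compact subset of $\Delta(0,2^{p+4})$. Its complement is connected, and $L_p\subset L_{p+1}$. Each core, being connected, is contained in $L_p$ or disjoint from it.

Say that $\si$ is \emph{covered at stage $p$} if all the cores among the factors of $X_\si$ lie in $L_p$. Then $t(\si)\le p+5$ by \eqref{loc}. So the disk factors also lie in $L_p$, and $X_\si\subset L_p^d$. Finitely many labels are covered at each stage, none is covered at stage $14$, and every label is covered eventually.

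Put $f_{14}=0$, and suppose that $f_p\in\ch$ is defined. Call a label \emph{new} if it is covered at stage $p+1$ but not at stage $p$. By \eqref{loc}, a new label has $p-2\le t(\si)\le p+6$. So its core factors lie in $\{|\zeta|\ge2^{p/2-2}\}$, and are disjoint from $\Delta=\Delta(0,p+6)$. Its disk factors lie in $\Delta$, and $\Delta\subset L_p$.

The disk $\Delta$ and the core factors of the new boxes form a finite disjoint family of compact convex sets. By Runge's theorem, the indicator of each member can be approximated uniformly on their union by polynomials. Call these polynomials $\chi_0$ (for $\Delta$) and $\chi_Q$ (for $K_Q$). Distinct labels differ in some entry. So, if the approximations are accurate enough, the function
\[
h(z)=\sum_{\si\text{ new}}h_\si(z)\prod_{r=1}^d\chi_{\si_r}(z_r)
\]
satisfies $|h-h_\si|\le\e_\si/4$ on each new box $X_\si$.

By Runge's theorem again, choose a polynomial $\chi$ that is close to $1$ on $L_p$ and close to $0$ on the finitely many cores contained in $L_{p+1}\setminus L_p$. Put
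\[
f_{p+1}(z)=h(z)+\big(f_p(z)-h(z)\big)\prod_{r=1}^d\chi(z_r).
\]
The product is close to $1$ on $L_p^d$. On a new box, each of its factors is close to $0$ or to $1$, and at least one is close to $0$. We can therefore arrange that $|f_{p+1}-h_\si|\le\e_\si/2$ on each new box, and that on $L_p^d$
\[
|f_{p+1}-f_p|\le2^{-p}\min\big(\{1\}\cup\{\e_\si:\ \si\text{ is covered at stage }p\}\big).
\]
The sequence $(f_p)$ converges in $\ch$, and its limit has the required property.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec5}

Fix an invariant measure $\mu$, and write $\mu(\Phi)=\int\Phi\,d\mu$.

\subsection{Step 1. Finitely supported approximations of $\mu$}
For each $h\ge1$ there is a finitely supported probability measure $\mu_h$ on $\ch$ such that
\begin{equation}\label{muh}
\int\Phi_i(T_wg)\,d\mu_h(g)\ge\mu(\Phi_i)-\frac1{2h}\qquad(i\le2h,\ |w|\le\sqrt d\,16^h).
\end{equation}
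To see this, let $\rho=2h+\sqrt d\,16^h$. Divide $\ch$ into countably many Borel sets of diameter at most $1/(8h^2)$ for the norm $\|\cdot\|_\rho$. Keep finitely many of them, of total mass at least $1-1/(4h)$. Move the mass of each kept set to one of its points, and the remaining mass to the zero function. By \eqref{lip}, this lowers the integral of $\Phi_i\circ T_w$ by at most $1/(2h)$. Since $\mu$ is invariant, \eqref{muh} follows. Let $\mu_0$ be the point mass at the zero function.

Choose $\delta_j\in(0,1]$ so that
\begin{equation}\label{delta}
\|T_wg-T_{w'}g\|_j\le j^{-2}\qquad(|w|\le\sqrt d\,4^j,\ |w-w'|\le\delta_j)
\end{equation}
for the finitely many $g$ in the supports of $\mu_0,\ldots,\mu_{2j}$. None of these choices involves a scale.

\subsection{Step 2. The function associated with a scale}

\begin{lem}\label{main}
There is a non-decreasing sequence $(k_j)$ of positive integers such that, for every scale $\ell$, some $f\in\ch$ satisfies
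\[
\sum_{n\in I}\Phi_i(T_{\la_na}f)\ge\Big(\mu(\Phi_i)-\frac{2d+4}j\Big)|I|-k_j
\]
whenever $j=\ell(s)\ge j_0$, $i\le j$, $a\in A_j^*$ and $I$ is an initial segment of $I_s$.
\end{lem}

\begin{proof}
Given $\ell$, fix the sites and boxes of Sections \ref{sec3} and \ref{sec4}. To the labels $\si$ attach independent random functions $g_\si$, where $g_\si$ has law $\mu_{\ell(t(\si))}$.

For $j=\ell(s)\ge j_0$ let $\mathcal N_s^*$ be a maximal subset of $A_j^*$ whose points are at mutual distance at least $\delta_j2^{-s-1}$. For $a\in\mathcal N_s^*$, $i\le j$ and $n\in I_s$ put
\[
Y_n^{a,i}=\Phi_i(T_{\la_na-v_\si}g_\si),\qquad\si=\si(n,a),
\]
if $n$ is good for $a$, and put $Y_n^{a,i}=0$ otherwise. In the first case $h=\ell(t(\si))$ lies in $[j/2,2j]$ by Lemma \ref{boxes}, so \eqref{muh} gives $\E Y_n^{a,i}\ge\mu(\Phi_i)-1/j$. Hence
\begin{equation}\label{mean}
\sum_{n\in I}\E Y_n^{a,i}\ge\Big(\mu(\Phi_i)-\frac{2d+1}j\Big)|I|-dk_j' .
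\end{equation}

Let $\cy_s$ be the family of the vectors $Y^{a,i}$, and let $\cy_s$ be empty if $\ell(s)<j_0$. Each $Y_n^{a,i}$ depends on at most one $g_\si$, which gives (a) of Lemma \ref{select}. Given $\si$ and $a$, the equation $\si(n,a)=\si$ confines $\la_n$ to a disk of radius $4^j2^{j/8}$, which gives (b). Given $\si$ and $n$, it confines $a$ to a ball of radius $\sqrt d\,4^j2^{-s}$. As $i$ takes $j$ values, this gives (c). Finally, (d) follows from $|t(\si)-s|\le j/4$, as in \eqref{dd}. The resulting constants $b_j$ depend only on $j$, $d$, $\kappa$ and $\delta_j$.

So there is a sequence $(k_j'')$, independent of $\ell$, and there is a choice of the $g_\si$, such that \eqref{seleq} holds with $k_j''$ for all these vectors. Fix this choice. By Lemma \ref{runge} there is $f\in\ch$ with
\[
|f-T_{-v_\si}g_\si|\le\big(2\ell(t(\si))+1\big)^{-2}\quad\text{on }X_\si,\text{ for every label }\si .
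\]

Let $a\in A_j^*$. Take $a'\in\mathcal N_s^*$ within $\delta_j2^{-s-1}$ of $a$, so that $|\la_na-\la_na'|\le\delta_j$ for $n\in I_s$. If $n$ is good for $a'$ and $\si=\si(n,a')$, then $B(\la_na,j)\subset X_\si$. By the choice of $f$ and by \eqref{delta},
\[
\|T_{\la_na}f-T_{\la_na'-v_\si}g_\si\|_j\le2j^{-2}.
\]
Now \eqref{lip} gives $\Phi_i(T_{\la_na}f)\ge Y_n^{a',i}-2/j$. This inequality is trivial when $n$ is not good for $a'$. Sum it over $n\in I$ and use \eqref{seleq} and \eqref{mean}. The lemma follows for any non-decreasing sequence of integers $k_j\ge dk_j'+k_j''$.
\end{proof}

\subsection{Step 3. The choice of the scale}
We want $\ell$ to be large on large blocks, while the losses $k_{\ell(s)}$ stay negligible. Put
\[
m_s=|I_s|,\qquad n_s=m_0+\cdots+m_{s-1},\qquad M_j=2^j(2j+1)^2k_j .
\]
Let $e(s)$ be the largest integer $j$ such that
\[
1\le j\le s/2,\qquad m_s\ge M_j,\qquad n_{s-j}\ge M_j,
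\]
and let $e(s)=0$ if there is none. Define
\[
\ell(t)=\max_{s\ge0}\big(e(s)-|s-t|\big).
\]
Since $s/2-|s-t|\le t/2$, the maximum exists and $0\le e(t)\le\ell(t)\le t/2$. Clearly $|\ell(t+1)-\ell(t)|\le1$, so $\ell$ is a scale. For $J\ge1$ let $G_J$ be the union of the blocks $I_s$ with $\ell(s)\ge J$.

\begin{lem}\label{scale}
Fix $J\ge1$, and for $N\in\N$ define $S$ by $N\in I_S$. As $N\to\infty$,
\begin{enumerate}
\item[1)] $\#_NG_J\ge\#_ND_{2M_J}-O(1)$;
\item[2)] $\displaystyle\sum_{s\le S,\ \ell(s)\ge J}k_{\ell(s)}\le2^{-J}\#_NG_J+o(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Write $M=M_J$. Let $n\in D_{2M}$ be large and let $n+M\in I_s$. If $m_s\le M$, then neither $n$ nor $n+2M$ lies in $I_s$. This gives $|\la_n|<2^s$ and $|\la_{n+2M}|\ge2^{s+1}$, contrary to $n\in D_{2M}$. So $m_s>M$. As $s$ is large, we also have $s\ge2J$ and $n_{s-J}\ge M$. Thus $\ell(s)\ge e(s)\ge J$, that is, $n+M\in G_J$.

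2) For each $s$ in the sum choose a \emph{parent} $s'$ with $\ell(s)=e(s')-|s-s'|$. If $j=e(s')$, then $j\ge\ell(s)\ge J$ and $|s-s'|\le j$. So the terms with parent $s'$ contribute at most $(2j+1)k_j$.

If $s'<S$, this contribution is at most $2^{-j}M_j\le2^{-J}m_{s'}$, and $I_{s'}\subset G_J\cap[1,N]$. These parents therefore contribute at most $2^{-J}\#_NG_J$ in total.

If $s'\ge S$, then $S\le s'\le S+j$. There are at most $j+1$ such parents with a given value of $j$, and each satisfies $M_j\le n_{s'-j}\le n_S\le N$. Together they contribute at most
\[
\sum_{j:\,M_j\le N}(j+1)(2j+1)k_j\le\sum_{j:\,M_j\le N}2^{-j}M_j .
\]
After division by $N$, the $j$th term on the right is at most $2^{-j}$ and tends to $0$. So the sum is $o(N)$.
\end{proof}

\subsection{Step 4. Conclusion}
Let $f$ be given by Lemma \ref{main} for this scale. Let $a\ne0$, let $U$ be open and let $0<c<\mu(U)$. Take $i$ as in \eqref{test}. Choose $J\ge\max\{i,j_0\}$ so large that $a\in A_J^*$ and
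\[
\mu(\Phi_i)-\frac{2d+4}J-2^{-J}>c .
\]
Apply Lemma \ref{main} to $I=I_s\cap[1,N]$ for every $s\le S$ with $\ell(s)\ge J$, and add the inequalities. By Lemma \ref{scale},
\[
\#_NR(f,a,U)\ge\sum_{n\in G_J,\ n\le N}\Phi_i(T_{\la_na}f)\ge c\,\#_NG_J-o(N)\ge c\,\#_ND_{2M_J}-o(N).
\]
This proves Proposition \ref{prop1}. \qed

\section{Proof of Propositions \ref{prop2} and \ref{prop3}}\label{sec6}

Both proofs use the following consequence of the monotonicity of $|\la_n|$. If $n<n'$ lie outside $D_k$ and are at least $kp$ places apart in the increasing enumeration of $\N\setminus D_k$, then
\begin{equation}\label{lac}
|\la_{n'}|>2^p|\la_n| .
\end{equation}
Indeed, advancing $k$ places raises the index by at least $k$, and so more than doubles the modulus.

\subsection{Proof of Proposition \ref{prop2}}
Choose $p$ with $4kp+1\le2^p$. Put $\beta=2^{-p}$, $\rho=2^{p+1}$ and $P(z)=z_1^2+\cdots+z_d^2$, and let
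\[
U=\{g\in\ch:\ \|g-P\|_{\rho+1}<\beta\}.
\]
Given $f\in\ch$, put $Z=\{w:T_wf\in U\}$. We claim that
\begin{equation}\label{cluster}
w,w'\in Z\ \text{ and }\ |w-w'|\le\rho\quad\text{imply}\quad|w-w'|<\beta .
\end{equation}
Let $u=w'-w\ne0$. For $|z|\le1$, the value $f(z+w')$ is within $\beta$ of both $P(z)$ and $P(z+u)$. So $|2\sum z_ru_r+P(u)|<2\beta$. Taking $z=\pm\bar u/|u|$ and subtracting gives $4|u|<4\beta$, as claimed.

Let $F_m=\{n\notin D_k:\ 1\le\beta^m|\la_n|<2^p\}$. By \eqref{lac}, $|F_m|\le kp$. Fix $m_1$ with $2\beta^{m_1}<\operatorname{diam}\Gamma$, and any $a_{m_1}\in\Gamma$. The sets $F_m$, $m\ge m_1$, cover all but finitely many indices outside $D_k$.

Suppose that $a_m\in\Gamma$ has been chosen. Since $\Gamma$ is connected and is not contained in $B(a_m,\beta^m)$, it contains points $x_0,\ldots,x_{kp}$ with $|x_i-a_m|=4i\beta^{m+1}$. The balls $B(x_i,\beta^{m+1})$ lie in $B(a_m,\beta^m)$, and their mutual distances are at least $2\beta^{m+1}$. For $n\in F_m$, \eqref{cluster} shows that the set
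\[
\{a\in B(a_m,\beta^m):\ \la_na\in Z\}
\]
has diameter at most $\beta/|\la_n|\le\beta^{m+1}$. It therefore meets at most one of these $kp+1$ balls. So one ball meets none of the sets with $n\in F_m$. Let $a_{m+1}$ be its centre.

The nested balls $B(a_m,\beta^m)$ shrink to a point $a\in\Gamma$, and $T_{\la_na}f\notin U$ for all $n\in F_m$, $m\ge m_1$. \qed

\subsection{A small set that every orbit meets}

\begin{lem}\label{marker}
Let $\mu$ be invariant and give no mass to the constants. For every $L\ge10$ there is a closed set $F\subset\ch$ with $\mu(F)\le C_d/L$, where $C_d$ depends only on $d$, and with the following property. For each $g\in\ch$ there is $w\in B(0,L+1)$ such that $T_{w+u}g\in F$ whenever $|u|\le1$.
\end{lem}

\begin{proof}
For $E\subset\ch$ write $E^r=\{T_wg:g\in E,\ |w|\le r\}$. The map $(w,g)\mapsto T_wg$ is continuous. Hence $E^r$ is open, closed or compact whenever $E$ is.

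If $g$ is non-constant, its periods lie in a real hyperplane $\Pi_g$ through $0$. Otherwise $g$ would be bounded. By compactness, $g$ has a closed neighbourhood $O_g$ such that
\[
T_w(O_g)\cap O_g=\emptyset\quad\text{whenever }|w|\le L\text{ and }\operatorname{dist}(w,\Pi_g)\ge1 .
\]
Since $\ch$ is a Polish space, $\mu$ is inner regular. So there are compact sets $E_1,\ldots,E_p$, each contained in some $O_g$, whose union has measure at least $1-1/L$. Choose successively compact sets
\[
C_i\subset E_i\setminus(C_1\cup\cdots\cup C_{i-1})^L
\]
which fill the right-hand side up to measure $1/(pL)$. Their union $C$ satisfies $\mu(C^L)\ge1-2/L$.

Fix $g\in\ch$. If $|w|,|w'|\le L/2$ and both $T_wg$ and $T_{w'}g$ lie in $C$, then they lie in the same $C_i$. So $w-w'$ is within distance $1$ of the hyperplane attached to $E_i$. It follows that the set $\{w\in B(0,L/2-1):T_wg\in C^1\}$ lies in a slab of width $4$. It therefore occupies a proportion at most $c_d/L$ of the ball, where $c_d$ depends only on $d$. Integrate in $g$. By invariance and Fubini's theorem, $\mu(C^1)\le c_d/L$.

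Let $W$ be the open $\eta$-neighbourhood of $C$ in a metric for $\ch$. As $\eta\downarrow0$, the closed sets $(\overline W)^1$ decrease to $C^1$. So we may fix $\eta$ with $\mu((\overline W)^1)\le(c_d+1)/L$. The closed set
\[
F=(\overline W)^1\cup(\ch\setminus W^L)
\]
has measure at most $(c_d+3)/L$. If $g\in W^{L+1}$, take $w\in B(0,L+1)$ with $T_wg\in W$. Otherwise take $w=0$, since then $T_ug\notin W^L$ for $|u|\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}
Let $\theta>0$ be the upper density of $\N\setminus D_k$. Choose $p\ge4$ so that $L=2^p-2$ satisfies $C_d/L<\theta/(kp)$, and take $F$ from Lemma \ref{marker}. Keep every $(kp)$th element of $\N\setminus D_k$. The kept indices form a set of upper density $\theta/(kp)>\mu(F)$. By \eqref{lac}, the corresponding terms $\nu_1,\nu_2,\ldots$ of $\Lambda$ satisfy $|\nu_{r+1}|>(L+2)|\nu_r|$.

Let $f\in\ch$, and start with any $a_1$ such that $|a_1|>1/|\nu_1|$. Given $a_r$, apply Lemma \ref{marker} to $g=T_{\nu_{r+1}a_r}f$. With the resulting $w$, put $a_{r+1}=a_r+w/\nu_{r+1}$. Then
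\[
B(a_{r+1},1/|\nu_{r+1}|)\subset B(a_r,1/|\nu_r|),
\]
and $T_{\nu_{r+1}a}f\in F$ for all $a$ in the smaller ball. The common point $a$ of these balls is non-zero, and $R(f,a,F)$ contains all the kept indices except perhaps the first. \qed

\section{Final step of the proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec7}

For Theorem \ref{thm1} we need an invariant measure of full support. Such measures are constructed in \cite{GW}. We give a short derivation from the theorem of Weiss \cite{W}, which states in particular that \emph{there is a translation invariant Borel probability measure $\nu$ on the entire functions of one variable which gives no mass to the constants}.

\begin{lem}\label{full}
There is an invariant measure $\mu$ on $\ch$ with $\mu(U)>0$ for every non-empty open set $U$.
\end{lem}

\begin{proof}
The support of $\nu$ is translation invariant and contains a non-constant function. So it contains some $g_0$ with $g_0'(0)\ne0$. Let $m\in\N$, and let $P$ be a polynomial on $\C^d$ with Gaussian rational coefficients. Define
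\[
\Psi_{P,m}(g_1,\ldots,g_d)(z)=P\left(\frac{g_1(z_1/m)-g_0(0)}{g_0'(0)/m},\ldots,\frac{g_d(z_d/m)-g_0(0)}{g_0'(0)/m}\right).
\]
This is a continuous map into $\ch$. Translating its value by $w$ amounts to translating each $g_r$ by $w_r/m$. So the image of the product measure $\nu^d$ is invariant. The support of this image contains $\Psi_{P,m}(g_0,\ldots,g_0)$, which tends to $P$ as $m\to\infty$. Let $\mu$ be a convex combination, with positive weights, of these countably many images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume (iii), and apply Proposition \ref{prop1} to the measure of Lemma \ref{full}. For each $a\ne0$ and each non-empty open $U$, the lower density of $R(f,a,U)$ is at least a positive multiple of that of some $D_k$. This proves (i), and (i) clearly implies (ii).

If some $D_k$ has lower density zero, then for every $f$ and $\Gamma$, Proposition \ref{prop2} gives $a\in\Gamma$ such that $R(f,a,U)$ has lower density zero. So (ii) implies (iii). The same arguments apply to upper densities.
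\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume (ii), and take $f$ from Proposition \ref{prop1}. For every $a\ne0$ and every open $U$, the lower density of $R(f,a,U)$ is at least $\mu(U)$. By the portmanteau theorem this is equivalent to \eqref{dist}. No assumption on the mass of the constants has been used.

Assume (i). Let $\Phi$ be bounded and continuous, let $w\in\C^d$, and let $B$ be a ball of positive radius not containing $0$. Integrating with respect to Lebesgue measure, we have
\[
\int_B\Phi(T_wT_{\la_na}f)\,da=\int_{B+w/\la_n}\Phi(T_{\la_na}f)\,da=\int_B\Phi(T_{\la_na}f)\,da+o(1)
\]
as $n\to\infty$. Average over $n\le N$, and use \eqref{dist} and dominated convergence. This gives $\mu(\Phi\circ T_w)=\mu(\Phi)$, so $\mu$ is invariant.

By the portmanteau theorem, $R(f,a,F)$ has upper density at most $\mu(F)$ for every closed $F$ and every $a\neq0$. Proposition \ref{prop3} now shows that every $D_k$ has density one.
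\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have
\[
(\log2)\,\#_N(\N\setminus D_k)\le\sum_{n=1}^N\log\left|\frac{\la_{n+k}}{\la_n}\right|\le k\log\left|\frac{\la_{N+k}}{\la_1}\right|=o(N).
\]
So every $D_k$ has density one, and both theorems apply. If $i(\Lambda)=1$, then for each $\e>0$ some subsequence has $m$th term $O((1+\e)^m)$. This term is at least $|\la_m|$ in modulus, so $|\la_m|^{1/m}\to1$.
\end{proof}

\section{Examples of sequences}\label{sec8}

Removing finitely many terms of $\Lambda$ affects none of the properties considered here, and we do so when needed.
\medskip

1) \emph{Sequences of subexponential growth.} Corollary \ref{cor1} applies to $P(n)$ for every non-constant complex polynomial $P$, to $e^{n^b}$ for $0<b<1$, and to $e^{n/\log n}$. All of these are treated in \cite{Ts1} for ordinary hypercyclicity with $d=1$. It also applies to the primes, to the integers $2^u3^v$ in increasing order, and to the non-zero Gaussian integers listed by modulus.
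\medskip

2) \emph{Sequences of arbitrarily fast growth.} Take any integers $R_s\geq1$ with $R_{s+1}\ge4R_s$, and list the integers $R_s+r$, $0\le r<s$, in increasing order. Then $D_k$ contains all but the last $k$ indices of each group, so it has density one. Both theorems apply, although $i(\Lambda)>1$.
\medskip

3) \emph{The three density conditions are different.} Given integers $1\le u_s\le s$, list the integers $4^s+r$, where $s\ge1$ and $0\le r<u_s$. Here $D_k$ consists exactly of all but the last $k$ indices of each group.

Let $u_s-1$ be the exponent of $2$ in $s$. Then $\sum_{s\le S}u_s\sim2S$ and $\sum_{s\le S}\max\{u_s-k,0\}\sim2^{1-k}S$. So $\la_n^{1/n}\to2$, and $D_k$ has density $2^{-k}$. There is a common frequently hypercyclic function, but no common limit distribution on the non-constant functions. For $\la_n=2^n$, which has the same exponential rate, $D_2$ is empty and there is not even a common hypercyclic function.

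Next let $u_s=s$ when $s$ is a factorial, and $u_s=1$ otherwise. Then every $D_k$ has upper density $1/2$ and lower density $0$. There is a common upper frequently hypercyclic function, but no common frequently hypercyclic one.
\medskip

4) \emph{Admissibility cannot simply be dropped.} For $\la_n=\log(n+1)$, every $D_k$ is cofinite. Yet no $f$ is frequently hypercyclic for $(T_{\la_na})$, even for a single $a$. Suppose that $f$ were. The set of $m$ with $|f(\la_ma)|>1$ would have positive lower density. So, for some $C>1$, it would meet $(n,Cn]$ for all large $n$. But there are arbitrarily large $n$ with $\|T_{\la_na}f\|_{|a|\log C}<1$, and for these we have $|f(\la_ma)|<1$ whenever $n<m\le Cn$. This is a contradiction.

\end{document}
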